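# ADMISSIBILITY FOR PARABOLIC EQUATIONS IN $\mathbb{R}^n$ BY DOMINATED CONVERGENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be the local semiflow defined in $H^1$ by

$$\text{(P)}\qquad u_t-\Delta u=F(x,u),\quad (t,x)\in\mathbb{R}_+\times\mathbb{R}^n .$$

Prizzi proved that, if $F$ is dissipative for large $|x|$, then closed bounded subsets of $H^1$ are admissible in Rybakowski's sense, both for $\pi$ and for convergent sequences of such semiflows. We give a short proof. The square of a solution is a subsolution of a damped heat equation, so bounded solutions are eventually dominated, up to a small error, by one fixed $L^2$ function. The heat semigroup maps dominated sets to precompact subsets of $H^1$. The argument needs no cut-off functions, Rellich theorem, Gronwall lemma or limit equation, and it shows that the convergence hypothesis can be dropped.

## 1. Introduction

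Let $n\ge3$, $2^*:=2n/(n-2)$ and $\beta:=2/(n-2)$. This note concerns the equation

$$(1.1)\qquad u_t-\Delta u=F(x,u),\quad (t,x)\in\mathbb{R}_+\times\mathbb{R}^n .$$

Throughout, nonlinearities are continuous, are of class $C^1$ in $u$, and satisfy

$$(1.2)\qquad F(\cdot,0)\in L^2,\qquad |F'_u(x,u)|\le C(1+|u|^\beta).$$

All function spaces are taken over $\mathbb{R}^n$.

The heat semigroup $e^{t\Delta}$ is convolution with $\Gamma_t(x):=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, so it preserves positivity and integrals. For $0<t\le1$ we have $t(1+|\xi|^2)\le e^{2t|\xi|^2}$, and Plancherel's theorem gives

$$(1.3)\qquad \|e^{t\Delta}v\|_{H^1}\le t^{-1/2}\|v\|_{L^2},\quad 0<t\le1 .$$

Write $\hat F(v)(x):=F(x,v(x))$. By (1.2) and the inequalities of Hölder and Sobolev, $\hat F\colon H^1\to L^2$ is Lipschitz on the ball $\|v\|_{H^1}\le R$, with a constant $L=L(n,C,R)$. In particular,

$$(1.4)\qquad \|\hat F(v)\|_{L^2}\le\|F(\cdot,0)\|_{L^2}+LR\quad\text{if }\|v\|_{H^1}\le R .$$

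From the theory of semilinear equations we need only the basic local facts [6, Lemma 3.3.2, Th. 3.3.3 and 3.5.2]. Equation (1.1) defines a local semiflow in $H^1$. Its solutions on $[0,T]$ are the continuous maps $u\colon[0,T]\to H^1$ such that

$$(1.5)\qquad u(t)=e^{\delta\Delta}u(t-\delta)+\int_0^\delta e^{s\Delta}\hat F(u(t-s))\,\mathrm{d}s,\quad 0\le\delta\le t\le T .$$

They belong to $C((0,T];H^2)\cap C^1((0,T];L^2)$ and satisfy (1.1) in $L^2$ for $t>0$.

Admissibility (Definition 2.1) is the compactness property on which Rybakowski's extension of the Conley index is built [11]. Prizzi [8, Th. 2.4] showed that the sign condition (2.1) below makes every closed bounded subset of $H^1$ admissible. He used this to find equilibria and heteroclinic orbits of asymptotically linear equations. Our aim is to give a simpler proof of his admissibility theorem.

The proof in [8] has three stages. First, a cut-off energy estimate, modelled on Wang [12], bounds the $L^2$ tails of solutions. Rellich's theorem then gives compactness in $L^2$. The last and longest stage passes to $H^1$: one solves a limit equation and compares solutions by the singular Gronwall lemma, as in [9]. The same scheme is followed in [10], [4] and [3]. Smoothing in fractional Sobolev spaces and interpolation can replace the last stage, but this leaves the first two in place. Recently Ćwiszewski and Kokocki [2] have worked with measures of noncompactness. They require a globally Lipschitz nonlinearity whose Lipschitz constant, for large $|x|$, lies below the essential spectrum of the linear part. Condition (2.1) gives no such bound.

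Our proof applies the linear variation-of-constants formula twice, once to $u^2$ and once to $u$. Compactness comes directly in $H^1$, from the dominated convergence theorem. Two solutions are never compared, which is why the nonlinearities need not converge.

The individual devices are known. The closest work in spirit is that of Arrieta, Cholewa, Dlotko and Rodríguez-Bernal [1]. They obtain asymptotic compactness by comparison with a linear equation, assuming that $F(x,u)u\le a(x)u^2+d(x)|u|$ and that $\Delta+a$ generates an exponentially decaying semigroup. Condition (2.1), by contrast, allows unstable linear equations and superlinear sources. Applying the maximum principle to $|u|^2$ is classical for systems; for unbounded domains see Efendiev and Zelik [5]. Proposition 2.3 is an instance of the compactness of integral operators on order intervals (see [13]). Discarding a short final piece of the integral in the variation-of-constants formula is standard for compact semigroups [7, Sect. 6.2]. Our contribution is to combine these devices into a proof of the full theorem. No result of these four works is used below.

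## 2. ADMISSIBILITY BY DOMINATION

The following notion is due to Rybakowski [11].

**Definition 2.1.** *Let $\pi_j$, $j\in\mathbb{N}$, be local semiflows in a metric space. A closed set $N$ is $\{\pi_j\}$-admissible if, whenever $u_j\colon[0,t_j]\to N$ is a solution of $\pi_j$ for each $j$ and $t_j\to\infty$, some subsequence of $(u_j(t_j))_{j\in\mathbb{N}}$ converges.*

We work under the hypothesis of [8], namely

$$(2.1)\qquad F(x,u)u\le-\nu u^2+b(x)|u|^q+c(x),$$

with

$$\nu>0,\quad c\in L^1,\quad b\in L^p,\quad 2\le q<2^*,\quad \frac{2n}{2n-q(n-2)}\le p<\infty .$$

These conditions give $p>1$ and $r:=qp/(p-1)\in[2,2^*]$, so that $H^1\hookrightarrow L^r$.

We first show that a single function eventually dominates all solutions in a given ball, up to a small error.

**Proposition 2.2.** *Let $R,\epsilon>0$. There is a nonnegative $g\in L^2$, depending only on $n$, $R$, $\epsilon$ and the data in (2.1), with the following property. If $F$ satisfies (1.2) and (2.1), and $u$ solves (1.1) with $\|u(t)\|_{H^1}\le R$ on $[0,T]$, then*

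$$\big\|(|u(t)|-g)^+\big\|_{L^2}^2\le R^2e^{-2\nu t}+\epsilon,\quad t\in[0,T].$$

*Proof.* Choose $S>0$ such that $\int|v|^r\le S$ whenever $\|v\|_{H^1}\le R$, and put $\eta:=\nu\epsilon/S$. By (2.1) and Young's inequality,

$$(2.2)\qquad u\hat F(u)+\nu u^2\le m+\eta|u|^r,\qquad m:=|c|+\eta^{1-p}|b|^p\in L^1 .$$

Since multiplication is continuous from $L^2\times L^2$ to $L^1$, the function $w:=u^2$ lies in $C([0,T];L^1)\cap C^1((0,T];L^1)$. The product rule gives

$$w_t-\Delta w+2\nu w=h,\qquad h:=2\big(u\hat F(u)+\nu u^2-|\nabla u|^2\big)\in C([0,T];L^1).$$

Set $Q_t:=e^{-2\nu t}e^{t\Delta}$. Taking the Fourier transform in $x$ and solving the resulting scalar linear equation, we find $w(t)=Q_tw(0)+\int_0^tQ_sh(t-s)\,\mathrm{d}s$. As $Q_s$ preserves positivity, (2.2) yields

$$u(t)^2\le\underbrace{2\int_0^\infty Q_sm\,\mathrm{d}s}_{=:\,g^2}\;+\;\underbrace{Q_tw(0)+2\eta\int_0^tQ_s\big(|u(t-s)|^r\big)\,\mathrm{d}s}_{=:\,\rho(t)} .$$

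The operator $Q_s$ multiplies integrals by $e^{-2\nu s}$. Hence

$$\int g^2=\frac1\nu\int m<\infty,\qquad \int\rho(t)\le R^2e^{-2\nu t}+\frac{\eta S}{\nu}=R^2e^{-2\nu t}+\epsilon .$$

Since $|u(t)|\le g+\sqrt{\rho(t)}$, the assertion follows. $\square$

Next, the heat semigroup turns domination into compactness.

**Proposition 2.3.** *For nonnegative $g\in L^2$ and $\delta>0$, the set $\{\,e^{\delta\Delta}v\mid v\in L^2,\ |v|\le g\,\}$ is precompact in $H^1$.*

*Proof.* Let $|v_j|\le g$. Along a subsequence, $v_j\rightharpoonup v$ weakly in $L^2$. Let $k$ be $\Gamma_\delta$ or one of its first spatial derivatives. Since $k\in L^2$, we have $k*v_j\to k*v$ at every point. Since $k\in L^1$, we have $|k*v_j|\le|k|*g\in L^2$. By dominated convergence, $k*v_j\to k*v$ in $L^2$. Thus $e^{\delta\Delta}v_j\to e^{\delta\Delta}v$ in $H^1$. $\square$

We can now prove the main result.

**Theorem 2.4.** *Let $G_j$, $j\in\mathbb{N}$, satisfy (1.2) and (2.1) with $C$, $\nu$, $q$, $b$ and $c$ independent of $j$, and assume that $\sup_j\|G_j(\cdot,0)\|_{L^2}<\infty$. Let $\pi_j$ be the local semiflow of (1.1) with $F=G_j$. Then every closed bounded set $N\subset H^1$ is $\{\pi_j\}$-admissible.*

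This contains [8, Th. 2.4], where $G_j$ is required to converge pointwise and $G_j(\cdot,0)$ to converge in $L^2$.

*Proof.* Choose $R>0$ with $\|v\|_{H^1}\le R$ on $N$. By (1.4), there is $K$ such that $\|\hat G_j(v)\|_{L^2}\le K$ for all $j$ and all $v\in N$. Let $u_j\colon[0,t_j]\to N$ be solutions of $\pi_j$, with $t_j\to\infty$.

Fix $\delta\in(0,1]$ and take $g$ from Proposition 2.2 with $\epsilon=\delta^2/2$. For all large $j$, the truncation $v_j:=\max\{-g,\min\{u_j(t_j-\delta),g\}\}$ satisfies

$$|v_j|\le g,\qquad \|u_j(t_j-\delta)-v_j\|_{L^2}=\big\|(|u_j(t_j-\delta)|-g)^+\big\|_{L^2}\le\delta .$$

By (1.5) and (1.3),

$$\|u_j(t_j)-e^{\delta\Delta}v_j\|_{H^1}\le\delta^{-1/2}\delta+K\int_0^\delta s^{-1/2}\,\mathrm{d}s=(1+2K)\sqrt\delta .$$

By Proposition 2.3, the functions $e^{\delta\Delta}v_j$ form a precompact set in $H^1$. Only finitely many indices were left out, so finitely many balls of radius $(2+2K)\sqrt\delta$ cover $\{\,u_j(t_j)\mid j\in\mathbb{N}\,\}$. Since $\delta$ is arbitrary and $K$ does not depend on it, this set is totally bounded in $H^1$. Hence $(u_j(t_j))_{j\in\mathbb{N}}$ has a convergent subsequence. $\square$

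*Remark.* A variant of (2.1) is mentioned in [8], in which $2\le q\le2^*$, $b\in L^\infty$ and $\operatorname{ess\,sup}_{|x|\ge k}|b(x)|\to0$ as $k\to\infty$. The same proof covers it. By Hölder's inequality, $z:=u(\hat F(u)+\nu u)$ is bounded in $L^{n/(n-1)}$ in terms of $n$, $R$, $K$ and $\nu$. Given $\eta>0$, choose a ball $B$ outside which $|b|\le\eta$ almost everywhere. Young's inequality in $B$ and (2.1) outside $B$ give

$$z\le|c|+\eta^{1-n}\mathbf{1}_B+\eta\big(|u|^q+|z|^{n/(n-1)}\big).$$

Use this in place of (2.2), with $m:=|c|+\eta^{1-n}\mathbf{1}_B$ and with $S$ a bound for the integral of the last bracket. The function $g$ now depends also on $K$, but still not on $j$.

## 3. BOUNDED FULL SOLUTIONS

The a priori bounds for asymptotically linear equations in [8] rest on a compactness property of *full* solutions, that is, solutions defined on all of $\mathbb{R}$ [8, Cor. 2.6]. This property also follows without a continuous dependence theorem.

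**Corollary 3.1.** *Let $G_j$ be as in Theorem 2.4 and let $G$ satisfy (1.2). Assume that $G_j\to G$ pointwise and that $G_j(\cdot,0)\to G(\cdot,0)$ in $L^2$. Let $\sigma_j$ be full solutions of $\pi_j$ with $\|\sigma_j(t)\|_{H^1}\le R$ for all $j$ and $t$. Then a subsequence of $(\sigma_j)_{j\in\mathbb{N}}$ converges in $H^1$, uniformly on bounded intervals, to a full solution of (1.1) with $F=G$.*

*Proof.* Each point $\sigma_j(t)$ is the endpoint of arbitrarily long solutions of $\pi_j$ in the ball $N:=\{\|v\|_{H^1}\le R\}$. Theorem 2.4 applies to every sequence chosen from the $G_j$, so $E:=\bigcup_j\sigma_j(\mathbb{R})$ is precompact in $H^1$. With $K$ as above and $0<\delta\le1$, formulas (1.5) and (1.3) give

$$\|\sigma_j(t+\delta)-\sigma_j(t)\|_{H^1}\le\sup_{v\in E}\|e^{\delta\Delta}v-v\|_{H^1}+2K\sqrt\delta .$$

The right side tends to $0$ with $\delta$, because $E$ is precompact and the heat semigroup is strongly continuous in $H^1$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a continuous map $\sigma\colon\mathbb{R}\to N$.

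For $v\in H^1$ we have $|\hat G_j(v)-\hat G_j(0)|\le C(|v|+|v|^{1+\beta})\in L^2$. Dominated convergence therefore gives $\hat G_j(v)\to\hat G(v)$ in $L^2$. The maps $\hat G_j$ have a common Lipschitz constant on $N$, so $\hat G_j(\sigma_j(s))\to\hat G(\sigma(s))$ in $L^2$ for every $s$, with norms at most $K$. We may thus pass to the limit in (1.5), which shows that $\sigma$ is a full solution. $\square$

The Conley index computations in [8, Sect. 3] use these compactness statements together with ordinary continuous dependence in $H^1$, which is a separate hypothesis of the continuation theorem. We leave that part of [8] unchanged.

## References

[1] J. M. Arrieta, J. W. Cholewa, T. Dlotko and A. Rodríguez-Bernal, *Asymptotic behavior and attractors for reaction diffusion equations in unbounded domains*, Nonlinear Anal. 56 (2004), 515–554.

[2] A. Ćwiszewski and P. Kokocki, *Standing waves for Schrödinger equations with Kato class potentials and $L^\infty$-bounded nonlinearities*, arXiv:2609.03098.

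[3] A. Ćwiszewski and W. Kryszewski, *Bifurcation from infinity for elliptic problems on $\mathbb{R}^N$*, arXiv:1806.03312.

[4] A. Ćwiszewski and R. Łukasiak, *Forced periodic solutions for nonresonant parabolic equations on $\mathbb{R}^N$*, arXiv:1404.0256.

[5] M. A. Efendiev and S. V. Zelik, *The attractor for a nonlinear reaction-diffusion system in an unbounded domain*, Comm. Pure Appl. Math. 54 (2001), 625–688.

[6] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[7] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.

[8] M. Prizzi, *On admissibility for parabolic equations in $\mathbb{R}^n$*, Fund. Math. 176 (2003), 261–275; arXiv:math/0303080.

[9] M. Prizzi, *A remark on reaction-diffusion equations in unbounded domains*, arXiv:math/0205188.

[10] M. Prizzi and K. P. Rybakowski, *Attractors for reaction-diffusion equations on arbitrary unbounded domains*, arXiv:math/0702333.

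[11] K. P. Rybakowski, *On the homotopy index for infinite-dimensional semiflows*, Trans. Amer. Math. Soc. 269 (1982), 351–382.

[12] B. Wang, *Attractors for reaction-diffusion equations in unbounded domains*, Physica D 128 (1999), 41–52.

[13] A. C. Zaanen, *Riesz Spaces II*, North-Holland, 1983.
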